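\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lra{\longrightarrow}
\def\iso{\cong}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Zp{\mathbb{Z}_{(p)}}
\DeclareMathOperator{\HAQ}{HAQ}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\title[Cores of even commutative $S$-algebras]
{Topological Andr\'e-Quillen homology and the cores of even
commutative $S$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Baker, Gilmour and Reinhard, a simply connected $p$-local
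commutative $S$-algebra has a proper core exactly when mod~$p$ topological
Andr\'e-Quillen homology detects some of its homotopy. We consider algebras
with even homotopy that satisfy a growth condition, whose constant is best
possible. For these, integral detection in infinitely many degrees
divisible by $2p-2$ forces continuum many cores, distinguished by the ranks
of their homotopy groups. For Thom spectra with polynomial homology one such
degree suffices, and at an odd prime there always is one. In particular $MU$
has continuum many cores at every prime. At an odd prime, no core of $MU$ is
the Thom spectrum of an infinite loop map.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the \emph{cores} of a $p$-local commutative
$S$-algebra~$T$. These were introduced by Hu, Kriz and May~\cite{HKM}, who
started from Priddy's cellular construction of $BP$~\cite{Priddy}. Extending
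work of Baker and May~\cite{BakerMay}, Baker, Gilmour and
Reinhard~\cite{BGR} proved that every core of $T$ is an equivalence if and
only if the mod~$p$ $\TAQ$ Hurewicz homomorphism of $T$ vanishes in positive
degrees. When it does not vanish, their theorem provides a proper core, but
gives no information on the size of the cores or on their number. Our aim is
to strengthen this half of the theorem.

The motivating example is $MU$. Its core as a spectrum is $BP$, which is not
a commutative $S$-algebra~\cite{Lawson,Senger}. For $p=2$ the Thom spectrum
over $Sp/U$ is a core of $MU$ as a commutative $S$-algebra~\cite{HKM,BGR},
and the problem of identifying cores at odd primes is raised
in~\cite[section~5]{BGR}. Cores of spectra need not be unique~\cite{HKM},
but we know of no earlier result on the number of multiplicative cores
of~$MU$.

Suppose that $T$ has even homotopy and satisfies the growth condition of
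Definition~\ref{def:moderate}, for which polynomial growth of the number of
generators is enough. We show that $T$ has a core which is a rational
isomorphism in all large degrees divisible by $2p-2$. Moreover, the rank can
be lowered by one on any chosen set of such degrees where $\TAQ$ detects
homotopy integrally (Theorems~\ref{thm:large} and~\ref{thm:main}). If there
are infinitely many of these degrees, then $T$ has $2^{\aleph_0}$ cores. For
Thom spectra with polynomial homology a single degree is enough, and if $p$
is odd then no hypothesis on the Hurewicz homomorphism is needed
(Theorems~\ref{thm:one} and~\ref{thm:odd}). We also show that the Thom
spectrum over $Sp/U$ has no counterpart at odd primes
(Theorem~\ref{thm:notThom}), and that the constant in the growth condition
is optimal (Proposition~\ref{prop:sharp}).

The proofs rest on a lower bound for the number of free choices in the
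construction of a core. It combines two known tools. One is a Thom spectrum
over a Wilson space which maps to every even algebra, an idea of Hahn,
Raksit and Wilson~\cite{HRW}. The other is the family of Steenrod operations
in $\TAQ$ cohomology, which goes back to Kriz, Basterra and
Lazarev~\cite{Basterra,Lazarev}.

We use the framework of~\cite{EKMM}, and all constructions are derived. Fix
a prime $p$ and put $q=2p-2$. The spectra $S$, $MU$ and $ku$ are localised
at~$p$, we write $H=H\Zp$, and homology has coefficients in $\Zp$ unless
others are shown. An \emph{algebra} is a connective $p$-local commutative
$S$-algebra with $\pi_0=\Zp$ whose homotopy groups are finitely generated
over $\Zp$. It is \emph{even} if its odd homotopy groups vanish. If $p=2$,
then $\alpha_1$, $P^i$ and $Q^i$ stand for $\eta$, $Sq^{2i}$ and the
Dyer-Lashof operation of degree~$2i$.

\section{Recollections on cores and Thom spectra}\label{sec:recall}

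For an algebra $R$ with cotangent complex $\Omega_S(R)$, put
$\HAQ_*(R)=\pi_*(H\wedge_R\Omega_S(R))$. We use similar notation for
cohomology, for other coefficients and for pairs. The universal derivation
induces the Hurewicz homomorphism
\[
\theta\colon\pi_*R\lra\HAQ_*(R),
\]
which kills products of elements of positive degree. If $n\geq1$ and
$A\lra B$ is an $n$-equivalence of algebras with cofibre $B/A$ in
$S$-modules, then by~\cite[corollary~1.3]{BGR},
\begin{equation}\label{eq:Hurewicz}
\pi_j(B/A)\iso\HAQ_j(B,A)\qquad(j\leq n+1).
\end{equation}

Let $R$ be a CW algebra with skeleta $R_{[n]}$, where $R_{[1]}=S$. The
module $C_n=\HAQ_n(R_{[n]},R_{[n-1]})$ is free on the $n$-cells and contains
$\HAQ_n(R_{[n]})$. We write
\[
\partial\colon\pi_nR_{[n]}\xrightarrow{\ \theta\ }
\HAQ_n(R_{[n]})\subseteq C_n.
\]
Every algebra for which $S\lra R$ is a $1$-equivalence has a minimal CW
model, whose cells correspond to a basis of $\HAQ_*(R;\F_p)$;
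see~\cite[theorem~3.2]{BGR}.

The CW algebra $R$ is \emph{nuclear} if, for each $n$, the attaching maps of
its $n$-cells form a minimal generating set of the submodule of
$\pi_{n-1}R_{[n-1]}$ that they span. A \emph{core} of an algebra $T$ is a
nuclear algebra $R$ with a morphism $R\lra T$ that is injective on homotopy
groups. When we count cores, we count the equivalence classes of the
algebras $R$ and ignore the morphisms to $T$.

\begin{theorem}[{\cite[theorems~3.2--3.4]{BGR}}]\label{thm:BGR}
If $R$ is nuclear, then every algebra endomorphism of $R$ is an equivalence,
and $\pi_nR\lra\HAQ_n(R;\F_p)$ is zero for $n>0$. An algebra $T$ is minimal
atomic, or equivalently every core of $T$ is an equivalence, if and only if
$\pi_nT\lra\HAQ_n(T;\F_p)$ is zero for all $n>0$.
\end{theorem}

Cores are built by the following induction~\cite{HKM}. Suppose that
$f\colon R_{[n-1]}\lra T$ is injective on $\pi_j$ for $j<n-1$. Attach
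$n$-cells along a minimal generating set of its kernel in degree $n-1$, and
choose \emph{any} extension of $f$ to $R_{[n]}$. The extension is injective
on $\pi_j$ for $j<n$. We will exploit the freedom in this last choice.

\begin{lemma}\label{lem:vary}
Let $f\colon R_{[n]}\lra T$ be a morphism of algebras and let
$\delta\colon C_n\lra\pi_nT$ be a homomorphism. There is a morphism
$f'\colon R_{[n]}\lra T$ which agrees with $f$ on $R_{[n-1]}$ and satisfies
$f'_*=f_*+\delta\partial$ on $\pi_nR_{[n]}$.
\end{lemma}
\begin{proof}
Let $K\lra R_{[n-1]}$ be the attaching map of the $n$-cells, and let $C$ be
its mapping cone in $S$-modules. By~\cite[lemma~2.3]{BGR} we have
$\pi_n\Sigma K\iso\pi_n(R_{[n]}/R_{[n-1]})\iso C_n$. So $\delta$ is induced
by a map $\Sigma K\lra T$, and a diagram chase shows that
$\pi_nC\lra\pi_nR_{[n]}$ is onto. Algebra extensions of $f|R_{[n-1]}$ over
$R_{[n]}$ correspond to module extensions over $C$. Take for $f'$ the one
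corresponding to
\[
C\lra C\vee\Sigma K\xrightarrow{(f,\delta)}T.\qedhere
\]
\end{proof}

By a \emph{Thom spectrum over $X$} we mean an algebra $T$ which is
equivalent, as an algebra, to the Thom spectrum of a map of connective
spectra $X\lra bgl_1S$; see~\cite{ABGHR}. Put $Z=\Omega^\infty X$. The Thom
diagonal gives an equivalence $T\wedge T\simeq T\wedge Z_+$ of augmented
commutative $T$-algebras. Base change along $T\lra H$ gives the first
equivalence below, and the second is due to Basterra and Mandell~\cite{BM}:
\begin{equation}\label{eq:Thom}
H\wedge T\simeq H\wedge Z_+,\qquad \Omega_S(T)\simeq T\wedge X.
\end{equation}
Thus $\HAQ_*(T)=H_*(X)$. By~\cite[section~4]{BGR}, $\theta$ is the composite
of the ordinary Hurewicz homomorphism $h$, the Thom isomorphism and the
evaluation map $H_*(Z)\lra H_*(X)$.

Finally, let $\mathcal B_*=H_*(BP;\F_p)$, regarded as a subalgebra of the
dual Steenrod algebra, and let $\zeta$ be its generator of degree~$q$.
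Steinberger's formulae~\cite[theorems~III.2.2, III.2.3]{BMMS} show that
$\zeta$ generates $\mathcal B_*$ under products and Dyer-Lashof operations,
and that
\begin{equation}\label{eq:Steinberger}
Q^r\zeta\neq0\quad\text{if $r$ is a positive multiple of $p$}.
\end{equation}
The following consequence is standard.

\begin{lemma}\label{lem:even}
Let $T$ be an algebra such that $H_*(T;\F_p)$ is concentrated in even
degrees and $\alpha_1$ maps to zero in $\pi_*T$. Then $T$ is even. If $j>0$
is not of the form $2(p^k-1)$, every element of $H_j(T;\F_p)$ is spherical
modulo decomposables.
\end{lemma}
\begin{proof}
The homology is a $\mathcal B_*$-comodule algebra, and $T\lra H\F_p$ maps it
into $\mathcal B_*$. The image contains $\zeta$, so it is all of
$\mathcal B_*$. Let $V$ be the subalgebra of comodule primitives. The
Milnor-Moore theorem~\cite[A1.1.18]{Ravenel} gives an isomorphism
$H_*(T;\F_p)\iso\mathcal B_*\otimes V$ of comodules and $V$-modules. Hence
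the Adams spectral sequence is concentrated in even stems and collapses. So
$T$ is even and $V$ consists of spherical classes. The quotient of
$H_*(T;\F_p)$ by the ideal generated by $V_{>0}$ is $\mathcal B_*$, which has
no indecomposables in degree~$j$.
\end{proof}

\section{Topological Andr\'e-Quillen cohomology of even algebras}
\label{sec:cells}

In this section we show that $\partial$ has large rank at each stage
$n\equiv0\bmod q$ of the construction of a core of an even algebra. We begin
with the operations. As noted in the introduction they are not new, but we
include a construction which gives exactly the property that we need.

\begin{proposition}\label{prop:operations}
For $2i>d>0$ there is a function
\[
\mathcal P^i\colon\HAQ^d(R;\F_p)\lra\HAQ^{d+iq}(R;\F_p),
\]
natural in the algebra $R$, which agrees with $P^i$ on $H^d(X;\F_p)$ when
$R$ is a Thom spectrum over~$X$.
\end{proposition}
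\begin{proof}
Put $k=H\F_p$. For a $k$-module $V$, let $H^n(V)$ denote the group of
homotopy classes of $k$-module maps $V\lra\Sigma^nk$. Let $A_m$ be the
$m$-fold suspension of $k\wedge R$ in the category of augmented commutative
$k$-algebras. Its module of derived indecomposables is
$\Sigma^mk\wedge_R\Omega_S(R)$, so the universal derivation induces
\[
\sigma\colon\HAQ^n(R;\F_p)\lra H^{n+m}(A_m).
\]
This is an isomorphism for $0<n<m$. Indeed, the map from the augmentation
ideal to the indecomposables has $2m$-connective fibre for a free algebra on
an $m$-connective module, and $A_m$ is a geometric realisation of such
algebras. Fix $m>d+iq$.

Let $\mathcal C_m(p)$ be the space of $p$ little $m$-cubes, and let $\Gamma$
be the cyclic group of order $p$. The pinch maps of $S^m$ give a natural
$\Gamma$-equivariant map of $k$-modules
\begin{equation}\label{eq:pinch}
\mathcal C_m(p)_+\wedge A_m\lra A_m\wedge_k\cdots\wedge_kA_m.
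\end{equation}
Given $x\in\HAQ^d(R;\F_p)$, compose this with the $p$-th smash power of
$\sigma x$. The action of $\Gamma$ on the target $\Sigma^{p(d+m)}k$ is
trivial, so we obtain a class
\[
D(x)\in H^{p(d+m)}\bigl((\mathcal C_m(p)/\Gamma)_+\wedge A_m\bigr).
\]
Put $s=(d+m-2i)(p-1)$. Since $2i>d$, we have $0\leq s\leq(m-1)(p-1)$. In this
range the map
\[
H_s(\mathcal C_m(p)/\Gamma;\F_p)\lra H_s(B\Gamma;\F_p)
\]
is onto, by a theorem of F.~Cohen~\cite[chapter~III]{CLM}; see
also~\cite{BLZ}. Fix a class $e$ with non-zero image. The slant product of
$D(x)$ with $e$ lies in $H^{d+iq+m}(A_m)$, and applying $\sigma^{-1}$ gives a
natural operation of the required degree.

Now let $R$ be a Thom spectrum over $X$, and put
$Z_m=\Omega^\infty\Sigma^mX$. The functor $k\wedge\Omega^\infty(-)_+$ from
connective spectra to augmented commutative $k$-algebras preserves colimits.
So~\eqref{eq:Thom} gives $A_m\simeq k\wedge(Z_m)_+$, and $\sigma$ is the
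usual cohomology suspension. The map~\eqref{eq:pinch} comes from an
equivariant map $\mathcal C_m(p)\times Z_m\lra Z_m^p$. Such a map is
determined by its first component. Here that component factors through the
action of the contractible monoid $\mathcal C_m(1)$, so the map is
equivariantly homotopic to the diagonal. Thus $D(x)$ is pulled back from
Steenrod's total power of $\sigma x$ on $B\Gamma\times Z_m$. Its slant
product with $e$ is $P^i\sigma x=\sigma P^ix$ times a unit which is
independent of $R$ and~$x$~\cite[chapter~VII]{SE}. Dividing by this unit
defines $\mathcal P^i$.
\end{proof}

The lowest non-zero homotopy group of $H/S$ is
$\pi_q(H/S)\iso\pi_{q-1}S=\Z/p$. By~\eqref{eq:Hurewicz} the group
$\HAQ^q(H;\F_p)$ is cyclic of order~$p$. Fix a generator, and write $\iota_R$
for its pullback along the canonical morphism $R\lra H$.

Choose a map $\Sigma^qBP\lra\Sigma^2ku$ which is an isomorphism on $\pi_q$.
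It exists because the source has even cells and the target has even
homotopy. Compose it with the complex $J$-homomorphism, and let $W$ be the
resulting Thom spectrum over $\Sigma^qBP$. This is a $p$-typical version of
the spectrum $MW$ of~\cite{HRW}. Since $\HAQ_*(W)=H_*(\Sigma^qBP)$, we may
take $W$ to be a CW algebra with cells only in dimensions divisible by~$q$.
The bottom cell is attached by $\alpha_1$, up to a unit, so
$\pi_q(W/S)\lra\pi_q(H/S)$ is onto. Therefore $\iota_W$ generates
$H^q(\Sigma^qBP;\F_p)$.

For $w\geq1$, let $a(w)$ be the number of non-empty sequences
$I=(i_1,\ldots,i_r)$ with
\begin{equation}\label{eq:admissible}
i_j\geq p\,i_{j+1}\quad(j<r),\qquad i_r\geq p,\qquad i_1+\cdots+i_r=w-1.
\end{equation}

\begin{proposition}\label{prop:rank}
Let $n=qw$ and let $Y$ be a CW algebra of dimension at most $n$ such that
$\pi_jY=0$ for all odd $j<n$. Then $\partial\colon\pi_nY\lra C_n$ has rank
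at least $a(w)$.
\end{proposition}
\begin{proof}
For $I$ as in~\eqref{eq:admissible}, the class
$\mathcal P^I\iota_Y=\mathcal P^{i_1}\cdots\mathcal P^{i_r}\iota_Y$ in
$\HAQ^n(Y;\F_p)$ is defined. For $2i_r>q$, and if $2i_{j+1}>d$ then
$2i_j\geq2p\,i_{j+1}>d+qi_{j+1}$.

The obstructions to constructing a morphism $u\colon W_{[n]}\lra Y$ lie in
odd homotopy groups of $Y$ below degree~$n$, so such a morphism exists. We
have $\HAQ_n(W_{[n]})=H_n(\Sigma^qBP)$, and $u^*\mathcal P^I\iota_Y$ is the
restriction of $P^I\iota_W$. These classes are linearly independent, since
the admissible monomials in the $P^i$ give a basis of $H^*(BP;\F_p)$. So
evaluation of the $\mathcal P^I\iota_Y$ gives a surjective composite
\[
\HAQ_n(W_{[n]})\xrightarrow{\ u_*\ }\HAQ_n(Y)\lra\F_p^{\,a(w)}.
\]
The image of $u_*$ is a submodule of the free module $C_n$, hence it is free
of rank at least $a(w)$.

By induction over the skeleta, the attaching maps of $W$ are rationally
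trivial and $\pi_*W_{[n]}\otimes\Q$ is polynomial on the cells. Thus
$\theta\colon\pi_nW_{[n]}\lra\HAQ_n(W_{[n]})$ is rationally onto. The result
follows from the naturality of~$\theta$.
\end{proof}

\begin{lemma}\label{lem:count}
If $c<1/2$, then $a(w)\geq w^{c\log_pw}$ for all large~$w$.
\end{lemma}
\begin{proof}
Put $w_j=1+p+\cdots+p^{j-1}$. Setting $e_j=i_j-p\,i_{j+1}$ and $e_r=i_r$
identifies the sequences~\eqref{eq:admissible} with the solutions of
$\sum_{j\leq r}e_jw_j=w-1$ in non-negative integers with $e_r\geq p$.

Let $L=\log_pw$, fix $0<\lambda<1$ and take $r=\lfloor\lambda L\rfloor$. For
$2\leq j\leq r$ choose any $e_j$ with $p\leq e_j\leq w/(Lp^j)$. When $w$ is
large there are at least $w/(2Lp^j)$ choices for $e_j$. Also
$\sum_{j\geq2}e_jw_j\leq\lambda w\leq w-1$, so the choices determine
$e_1\geq0$. Therefore
\[
\log_pa(w)\geq\sum_{j=2}^r\bigl(L-j-\log_p(2L)\bigr)
=(\lambda-\lambda^2/2)L^2-O(L\log L).
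\]
Now take $\lambda$ close to~$1$.
\end{proof}

\section{Cores of even $p$-local commutative $S$-algebras}\label{sec:cores}

For an algebra $T$, consider the graded $\Q$-algebra
\[
B(T)=\bigoplus_{w\geq0}\pi_{qw}T\otimes\Q,
\]
and refer to $w$ as the \emph{weight}. Let $g_T(w)$ be the number of elements
of weight at most $w$ in a minimal set of homogeneous generators of $B(T)$.

\begin{definition}\label{def:moderate}
The algebra $T$ has \emph{moderate growth} if there is a constant $c$ with
$0<c<1/2$ such that $g_T(w)\leq w^{c\log_pw}$ for all large~$w$.
\end{definition}

Our first theorem says that a core can be almost as large as the whole
algebra.

\begin{theorem}\label{thm:large}
An even algebra $T$ of moderate growth has a core $R\lra T$ such that
$\pi_nR\otimes\Q\lra\pi_nT\otimes\Q$ is an isomorphism for all large $n$
divisible by~$q$.
\end{theorem}
\begin{proof}
Write $B=B(T)$ and $g=g_T$, and let $y_1,y_2,\ldots$ be a minimal set of
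homogeneous generators of $B$. By Lemma~\ref{lem:count}, $g(w)/a(w)$ tends
to~$0$.

We first find a set $G$ of formal monomials in the $y_j$ with two
properties: it has at most $a(w)$ members of weight $w$ for every $w$, and
all but finitely many monomials are products of members of $G$. Choose
$N\geq2$ such that $g(w)\leq a(w)$ for $w\geq N$. Put $z_j=y_j^N$ if $y_j$
has weight less than $N$, and $z_j=y_j$ otherwise. Let $M$ be the finite set
of monomials in the generators of weight less than $N$ whose exponents are
all less than $N$; it includes~$1$. Choose $N'\geq N$ such that
$|M|g(w)\leq a(w)$ for $w\geq N'$. Let $G$ consist of all the $z_j$,
together with all monomials
\[
\mu z_j^k\qquad(\mu\in M,\ k\geq1)
\]
of weight at least $N'$. The number of members of weight $w$ is zero for
$w<N$, at most $g(w)$ for $N\leq w<N'$, and at most $|M|g(w)$ for $w\geq N'$.
Every monomial has the form $\mu\prod_jz_j^{k_j}$ with $\mu\in M$. It is a
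product of members of $G$ as soon as one of the factors $z_j^{k_j}$ has
weight at least $N'$, and this excludes only finitely many monomials.

We may not be able to make a core contain the members of $G$, but we can
approximate them at an auxiliary prime $\ell\neq p$. Let $B^\circ$ be the
$\Z_{(\ell)}$-subalgebra of $B$ generated by the $y_j$. Each $B^\circ_w$ is a
finitely generated $\Z_{(\ell)}$-module which spans $B_w$.

Carry out the inductive construction of a core from
Section~\ref{sec:recall}, with the following adjustment whenever $n=qw$.
Suppose that we have reached $f\colon R_{[n]}\lra T$, and let
$\mu_1,\ldots,\mu_t\in B^\circ_w$ be the values of the members of $G$ of
weight~$w$. Since $f$ is injective on homotopy below degree $n$,
Proposition~\ref{prop:rank} applies to $R_{[n]}$. It gives
$x_1,\ldots,x_t\in\pi_nR_{[n]}$ for which the $\partial x_i$ are linearly
independent. So there are an integer $e\geq0$ and homomorphisms
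$\lambda_i\colon C_n\lra\Zp$ with $\lambda_i(\partial x_i)=p^e$ and
$\lambda_i(\partial x_j)=0$ for $j\neq i$.

Let $\Lambda$ be the image of $p^e\pi_nT$ in $B_w$. Every element of $B_w$ is
carried into $\Lambda$ by a power of $p$, and into $\ell B^\circ_w$ by a
power of~$\ell$. Hence $B_w=\Lambda+\ell B^\circ_w$, and we can choose
$u_i\in\pi_nT$ such that, in $B_w$,
\[
f_*x_i+p^eu_i\in\mu_i+\ell B^\circ_w.
\]
Modify $f$ by applying Lemma~\ref{lem:vary} with
$\delta=\sum_i\lambda_i(-)u_i$. Then $f_*x_i\in\mu_i+\ell B^\circ_w$ for
all~$i$, and we continue the induction.

Let $R\lra T$ be the resulting core, and put $A=B(R)\cap B^\circ$. This is a
$\Z_{(\ell)}$-subalgebra of $B^\circ$ whose image in $B^\circ/\ell B^\circ$
contains the class of every member of $G$. Therefore
$A_w+\ell B^\circ_w=B^\circ_w$ for all large~$w$. Nakayama's lemma gives
$A_w=B^\circ_w$, and so $B(R)_w=B_w$.
\end{proof}

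We now bring in the Hurewicz homomorphism.

\begin{definition}\label{def:split}
A positive multiple $n$ of $q$ is a \emph{split degree} of $T$ if there is a
class $\xi\in\HAQ^n(T)$ for which $\xi\theta\colon\pi_nT\lra\Zp$ is onto.
\end{definition}

By the universal coefficient theorem, this means that $\theta$ induces a
non-zero homomorphism from $\pi_nT$ to
$(\HAQ_n(T)/\text{torsion})\otimes\F_p$.

\begin{theorem}\label{thm:main}
Let $T$ be an even algebra of moderate growth and let $E$ be any set of split
degrees of $T$. Then $T$ has a core $R_E$ such that, for all large $n$
divisible by $q$,
\[
\rank\pi_nR_E=
\begin{cases}
\rank\pi_nT-1&\text{if $n\in E$},\\
\rank\pi_nT&\text{if $n\notin E$}.
\end{cases}
\]
If $T$ has infinitely many split degrees, then it has exactly $2^{\aleph_0}$
cores, and their underlying spectra have $2^{\aleph_0}$ different rational
homotopy types.
\end{theorem}
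\begin{proof}
For each $n\in E$ choose $\xi_n$ as in Definition~\ref{def:split}. These
classes define a morphism from $T$ to a trivial square zero extension of $H$.
Let $T_E$ be the pullback of the diagram of algebras
\begin{equation}\label{eq:pullback}
T\lra H\vee\prod_{n\in E}\Sigma^nH\longleftarrow H.
\end{equation}
The left hand map is onto on homotopy groups. So $T_E\lra T$ is injective on
homotopy, with image $\ker(\xi_n\theta)$ in degrees $n\in E$ and all of
$\pi_nT$ in the other degrees. In particular $T_E$ is even.

We check that $T_E$ has moderate growth. Since $\xi_n\theta$ kills
decomposables, we can choose minimal generators of $B(T)$ so that, for each
$n\in E$, it is non-zero on exactly one of them. Call these generators
special. Then $B(T_E)$ is spanned by all monomials other than the special
generators themselves. So it is generated by the non-special generators, the
products of a special and a non-special generator, and the products of two
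or three special generators. There are at most $w$ special generators of
weight at most $w$, whence
\[
g_{T_E}(w)\leq(1+w)g_T(w)+w^2+w^3.
\]
This satisfies Definition~\ref{def:moderate} with a slightly larger
constant. Apply Theorem~\ref{thm:large} to $T_E$ to obtain $R_E$, which is
also a core of $T$.

Two sets $E$ with infinite symmetric difference give cores with different
rational homotopy groups, and a countably infinite set has $2^{\aleph_0}$
subsets modulo finite differences. On the other hand, there are at most
$2^{\aleph_0}$ CW algebras of finite type, since there are only countably
many choices of attaching maps at each stage.
\end{proof}

\begin{remark}\label{rem:hypotheses}
Trivial square zero extensions show that the hypotheses have a purpose. The
algebra $S\vee\bigvee_{w\geq1}\Sigma^{qw}H$ has moderate growth and
infinitely many split degrees, but it is not even, and its only core is $S$.
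The even algebra $H\vee\bigvee_{w\geq1}\Sigma^{qw}H\F_p$ has all of its
positive degree homotopy detected in $\HAQ_*(-;\F_p)$. By
Theorem~\ref{thm:BGR} its only core is $H$, so detection mod~$p$ cannot
replace Definition~\ref{def:split} in general. For the growth condition, see
Proposition~\ref{prop:sharp}.
\end{remark}

\section{Cores and Thom spectra}\label{sec:Thom}

We say that $T$ has \emph{polynomial homology} if $H_*(T)$ is a polynomial
algebra over $\Zp$ on generators of even degree. For Thom spectra of this
kind, one split degree gives rise to infinitely many in a subalgebra.

\begin{theorem}\label{thm:one}
Let $T$ be an even Thom spectrum with polynomial homology and moderate
growth. If $T$ has a split degree, then it has exactly $2^{\aleph_0}$ cores,
and they have $2^{\aleph_0}$ different rational homotopy types.
\end{theorem}
\begin{proof}
Let $T$ be a Thom spectrum over $X$, and put $Z=\Omega^\infty X$. We first
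show that for infinitely many multiples $j$ of $q$ there is an element
$y\in\pi_jT$ such that $h(y)$ is a polynomial generator of $H_*(T)$.

By~\eqref{eq:Thom} we can identify $H_*(T;\F_p)$, together with its
Dyer-Lashof operations, with the evenly graded Hopf algebra $H_*(Z;\F_p)$. In
degrees not divisible by $2p$, its primitives map isomorphically to its
indecomposables~\cite[section~4]{MM}. Since $\alpha_1$ vanishes in $\pi_*T$,
some $b\in H_q(T;\F_p)$ maps to $\zeta\in\mathcal B_q$. Decomposables of
degree $q$ map to zero, so we may take $b$ to be primitive. Let $r$ be a
positive multiple of $p$. Then $Q^rb$ is primitive, and it is non-zero
by~\eqref{eq:Steinberger}. Its degree $j=q(r+1)$ is not divisible by $2p$, so
it is indecomposable. Infinitely many of these $j$ are not of the form
$2(p^k-1)$, and for them Lemma~\ref{lem:even} provides~$y$.

Let $d$ be a split degree. Choose $\xi\in\HAQ^d(T)=H^d(X)$ and $x\in\pi_dT$
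with $\xi\theta(x)=1$. Let $T'=T_{\{d\}}$ be the
pullback~\eqref{eq:pullback} defined by~$\xi$. We saw above that $T'$ is even
of moderate growth and that its cores are cores of $T$. By
Theorem~\ref{thm:main} it suffices to prove that $d+j$ is a split degree of
$T'$ whenever $y\in\pi_jT$ is as above and $j>d$.

Put $A=T\wedge H$ and let $I=\tau_{\geq1}A$ be the fibre of the augmentation
$A\lra H$. The $T$-module map
\[
\Omega_S(T)\simeq T\wedge X\xrightarrow{1\wedge\xi}\Sigma^dA
\]
is a derivation $D$ on $T$, and on homotopy groups $D(x)=1\in\pi_0A$. Its
composite with the augmentation is $\xi$, which vanishes on $T'$. So the
restriction of $D$ to $T'$ lifts to a $T'$-module map
$D'\colon\Omega_S(T')\lra\Sigma^dI$.

Extend $h(y)$ to a set of polynomial generators of $\pi_*A$. Let $N$ be the
$A$-module obtained from $A$ by killing the regular sequence consisting of
$h(y)^2$ and the other generators~\cite[chapter~V]{EKMM}. Then $\pi_*N$ is
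free over $\Zp$ on $1$ and $h(y)$. The quotient map induces a map of
$A$-modules
\[
s\colon I\lra\tau_{\geq1}N\simeq\Sigma^jH,
\]
which sends $h(y)$ to $1$ and kills decomposables. The composite of $D'$ with
$\Sigma^ds$ is a class in $\HAQ^{d+j}(T')$. Its value on
$xy\in\pi_{d+j}T=\pi_{d+j}T'$ is
\[
s\bigl(D(xy)\bigr)=s\bigl(h(y)+h(x)D(y)\bigr)=1,
\]
because $D(y)$ has positive degree $j-d$.
\end{proof}

At odd primes the hypothesis on the Hurewicz homomorphism is automatic. To
see this we use the following results. For odd $p$, Slack~\cite{Slack} proved
that a simply connected $p$-local infinite loop space of finite type with
torsion free homology has torsion free homotopy. By Wilson's
classification~\cite{Wilson2}, it is then a product of retracts of the spaces
$\Omega^\infty\Sigma^kBP$, each retract having its bottom cell in
dimension~$k$. For even $k>0$ and any prime, the homology and cohomology of
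$\Omega^\infty\Sigma^kBP$ are polynomial algebras on generators of even
degree~\cite{Wilson1}.

\begin{theorem}\label{thm:odd}
Let $p$ be odd and let $T$ be an even Thom spectrum with polynomial homology.
Then $2q$ is a split degree of $T$. Hence if $T$ has moderate growth, it has
exactly $2^{\aleph_0}$ cores.
\end{theorem}
\begin{proof}
Keep the notation $Z$ of the previous proof. The results just quoted apply to
the localisation of $Z$ at~$p$, and only even $k$ occur. So $H^*(Z;\F_p)$ has
no non-zero nilpotent elements. As $b$ is indecomposable, there is a non-zero
primitive $u\in H^q(Z;\F_p)$. Now $u^p=P^{p-1}u$ is a unit multiple of
$(P^1)^{p-1}u$, so $P^1u$ is a non-zero primitive. Therefore $H_*(T;\F_p)$
has an indecomposable of degree $2q$. By Lemma~\ref{lem:even}, there is
$x\in\pi_{2q}T$ such that $h(x)$ belongs to a set of polynomial generators of
$H_*(T)$.

Let $F$ be the free commutative $H$-algebra on this set. In the mod~$p$
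homotopy of $F$, the additional algebra generators created by Dyer-Lashof
operations have degree at least $2q+1$, this being the degree of $\beta Q^2$
on a class of degree~$2$. So $F\lra H\wedge T$ is an isomorphism on homotopy
in degrees up to $2q$, and it is onto in all degrees.
By~\eqref{eq:Hurewicz}, the transitivity sequence and base change,
\[
\HAQ_{2q}(F,H)\iso\HAQ_{2q}(H\wedge T,H)\iso\HAQ_{2q}(T).
\]
Thus $\HAQ_{2q}(T)$ is free on the polynomial generators of degree $2q$, and
$\theta(x)$ is a basis element.
\end{proof}

Next we ask whether the cores can themselves be Thom spectra. No growth
condition is needed here.

\begin{theorem}\label{thm:notThom}
Let $p$ be odd and let $T$ be an even algebra with torsion free homology.
Then no core of $T$ is a Thom spectrum. In particular, no even Thom spectrum
with torsion free homology is minimal atomic.
\end{theorem}
\begin{proof}
Put $m=(p+1)q$, and let $Y$ be obtained from $S$ by attaching one algebra
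cell along $\alpha_1$. Let $b\in H_q(Y)$ be the class of this cell. The
rational homology of $Y$ is $\Q[b]$. Its mod~$p$ homology is that of $QS^q$,
the free Dyer-Lashof algebra on $b$ (see~\cite{BakerBP}). This agrees with
$\F_p[b]$ below the degree $m-1$ of $\beta Q^pb$. A composite of ring maps
$Y\lra MU\lra BP$ is therefore an isomorphism on mod~$p$ homology in degrees
up to $m-2$, and is onto in degree $m-1$. Hence $\pi_jY$ is torsion free for
$j\leq m-2$.

Let $R$ be a core of $T$. It is even, so there is a morphism $Y\lra R$. The
image of $b^i$ in $H_*(T)$ is non-zero, since it maps to a unit multiple of
$\zeta^i$, and so it has infinite order. Thus $Y\lra R$ is rationally
injective on homotopy, and it is injective on $\pi_j$ for $j\leq m-2$.

Suppose that the lowest non-zero homotopy group of $R/Y$ lies in a degree
$j<m$. Then $j\geq2$ and $\pi_jR\lra\pi_j(R/Y)$ is onto.
By~\eqref{eq:Hurewicz}, the composite
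\[
\pi_jR\lra\HAQ_j(R;\F_p)\lra\HAQ_j(R,Y;\F_p)\iso\pi_j(R/Y)\otimes\F_p
\]
is non-zero, contradicting Theorem~\ref{thm:BGR}. So $\HAQ_j(R,Y;\F_p)=0$ for
$j<m$. It follows that, below degree $m$, the graded vector space
$\HAQ^*(R;\F_p)$ is concentrated in degree $q$ and has dimension at most one.

Now assume that $R$ is a Thom spectrum over $X$. Since $R$ is even there is a
morphism $W\lra R$. By Proposition~\ref{prop:operations}, the class
$P^p\iota_R\in H^m(X;\F_p)$ pulls back to $P^p\iota_W\neq0$. The
$p$-completion of $X$ therefore has a minimal cell structure with a single
cell below dimension $m$, on whose class $P^p$ is non-zero. So $P^p$ acts
non-trivially on a two cell complex $S^q\cup e^{q+pq}$. This contradicts the
odd primary Hopf invariant one theorem~\cite{Liulevicius,SY}.
\end{proof}

\section{Two examples}\label{sec:examples}

\noindent
\textbf{The cores of $MU$:}
The ring $\pi_*MU$ is polynomial with one generator in each positive even
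degree. Among any $p-1$ integers, some non-empty subfamily has sum divisible
by $p-1$. So $B(MU)$ is generated by monomials of length at most $p-1$, and
\[
g_{MU}(w)\leq\bigl((p-1)w+1\bigr)^{p-1}.
\]
Thus $MU$ has moderate growth.

In this case we can list infinitely many split degrees directly, without
using Theorems~\ref{thm:one} and~\ref{thm:odd}. By Adams' integrality
theorem~\cite{Adams}, the class
\[
p^{\lfloor(m-1)/(p-1)\rfloor}\ch_m\in H^{2m}(\Sigma^2ku;\Q)
\]
comes from a class $\xi\in H^{2m}(\Sigma^2ku)=\HAQ^{2m}(MU)$. Take
$m=(p-1)p^k$ with $k\geq1$. The exponent is then $p^k-1$, which is the
$p$-adic valuation of $m!$. So, up to a unit, $\xi\theta$ is the
characteristic number defined by the Newton class $s_m=m!\ch_m$. As $m+1$ is
not a power of $p$, Milnor's criterion~\cite{Stong} shows that this number is
a unit on a polynomial generator of $\pi_{2m}MU$. Hence $2m=qp^k$ is a split
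degree. Theorems~\ref{thm:main} and~\ref{thm:notThom} now give the following.

\begin{theorem}\label{thm:MU}
Let $p$ be any prime and let $K$ be a set of positive integers. There is a
core $R$ of $MU$ such that, for all large $n$ divisible by $q$, the cokernel
of $\pi_nR\lra\pi_nMU$ has rank one if $n=qp^k$ with $k\in K$, and is finite
otherwise. In particular, $MU$ has exactly $2^{\aleph_0}$ cores. If $p$ is
odd, none of them is a Thom spectrum.
\end{theorem}

For $p=2$, the core found in~\cite{HKM} has rank in degree $2n$ equal to the
number of partitions of $n$ into odd parts. Taking $K$ empty gives a core
whose rank in degree $2n$, for large $n$, is the number of all partitions
of~$n$.

\bigskip
\noindent
\textbf{A Thom spectrum with a unique core:}
Let $X=\bigvee_{k\geq1}\Sigma^{kq}BP$. Map $X$ to $bgl_1S$ by the map
defining $W$ on the first summand, and trivially on the others. The resulting
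Thom spectrum $U$ shows that we cannot allow $c=1/2$ in
Definition~\ref{def:moderate}.

\begin{proposition}\label{prop:sharp}
The algebra $U$ is even with polynomial homology, every $kq$ with $k\geq2$ is
a split degree, and $g_U(w)\leq w^{\frac12\log_pw}$ for all large $w$.
Nevertheless $U$ has only one core $R$, and
$\rank\pi_{kq}R<\rank\pi_{kq}U$ for all $k\geq2$.
\end{proposition}
\begin{proof}
The homology is polynomial by~\cite{Wilson1} and~\eqref{eq:Thom}, so $U$ is
even by Lemma~\ref{lem:even}. For $k\geq2$, the bottom cell of
$\Omega^\infty\Sigma^{kq}BP$ gives an element of $\pi_{kq}U$ which $\theta$
sends to the bottom class of the $k$-th summand of $H_*(X)$. So $kq$ is a
split degree.

The ring $B(U)$ is the symmetric algebra on $\pi_*X\otimes\Q$. Hence
$g_U(w)\leq w\,d(w)$, where $d(w)$ is the number of monomials of weight at
most $w$ in $\pi_*BP$. The generator $v_j$ has weight
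$w_j=1+p+\cdots+p^{j-1}$. Put $L=\log_pw$ and let $r$ be the number of $j$
with $w_j\leq w$. Then $|r-L|\leq1$ and $w_1+\cdots+w_r\leq2w$. Placing a unit
cube at each exponent vector and comparing with the volume of a simplex, we
obtain
\[
d(w)\leq\frac{(3w)^r}{r!\,w_1\cdots w_r}\leq\frac{(3w)^r}{r!\,p^{r(r-1)/2}}.
\]
Therefore $\log_pg_U(w)\leq L^2/2+O(L)-\log_pr!$, which is less than $L^2/2$
for large~$w$.

Since $H_*(X;\F_p)$ is concentrated in even degrees, $U$ has a CW model with
only even cells, and so it maps to every even algebra. If $R$ and $R'$ are
cores of $U$, we obtain morphisms $R\lra U\lra R'$ and $R'\lra U\lra R$. Their
composites in both orders are equivalences by Theorem~\ref{thm:BGR}, so
$R\simeq R'$. Finally, $W$ is a retract of $U$, so $R$ is also a core of $W$.
For $k\geq2$ this gives
\[
\rank\pi_{kq}R\leq\rank\pi_{kq}W<\rank\pi_{kq}U.\qedhere
\]
\end{proof}

\section*{Concluding remarks}

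Theorem~\ref{thm:MU} shows that the problem raised in~\cite{BGR} cannot be
answered by a countable list, or by a Thom spectrum when $p$ is odd. It does
not classify the cores, and we have not settled the following three points.
First, for odd $p$ our method gives no control over the degrees that are not
divisible by~$q$. Second, for $p=2$ we do not know whether a non-zero mod~$2$
Hurewicz homomorphism can replace the split degree in
Theorem~\ref{thm:one}. If it can, then every Thom spectrum of the kind
considered there is either minimal atomic or has $2^{\aleph_0}$ cores. Third,
we do not know whether $MU$ has a core with torsion free homology at an odd
prime. Even minimal atomic algebras with torsion free homology do exist at
every prime, since the core in Proposition~\ref{prop:sharp} is a retract
of~$U$.

\end{document}
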